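\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title{Ideals of minors of sparse symmetric matrices and vertex connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

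\begin{abstract}
Let $X_G$ be the generic symmetric $n\times n$ matrix with zeros at the non-edges of a graph $G$ of vertex connectivity $\kappa$. We prove that its ideal of $(n-c+1)$-minors has height at least $\min\{\binom{c+1}{2},\kappa+c\}$ for every $c$. If $\kappa\ge\binom c2$, the ideal is radical and has the same graded Betti numbers as in the case without zeros. If $\kappa>\binom c2$, it defines a normal domain. The height bound and the thresholds for Betti numbers and primality are optimal. Together with a product formula for disconnected graphs, this extends the Betti number computation of Deng and Kretschmer from submaximal minors to minors of any size. We also find the optimal bounds when zeros on the diagonal are allowed, and we characterize the graphs for which the $(n-2)$-minors generate a prime ideal. The proofs count the linear relations among differentials that are forced by a kernel vector with small support.
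\end{abstract}

\section{Introduction and results}

Determinantal ideals of generic matrices are prime and Cohen--Macaulay, and it is natural to ask how many entries can be replaced by zeros before this breaks down. For maximal minors the effect of zeros is well understood through the work of Giusti and Merle \cite{GM} and Boocher \cite{Bo}. For symmetric matrices there are two lines of results. Conca and Welker \cite{CW} treat minors of any size by passing to Lov\'asz--Saks--Schrijver ideals, for which further bounds are due to Kapon \cite{Ka} and to Casabella and Sammartano \cite{CS}. Their criteria for primality and expected height are suited to matrices with few zeros. For submaximal minors, on the other hand, Deng and Kretschmer \cite{DK} determine the minimal free resolution for every pattern of off-diagonal zeros, and Denham, Schulze and Walther \cite{DSW} prove closely related results for matroids. Here we treat minors of any size with many zeros, and we find the exact amount of connectivity that keeps their behavior generic.

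To state the results, let $K$ be a field and $G$ a simple graph on $V=\{1,\dots,n\}$. Let $R_G$ be the polynomial ring over $K$ in the variables $x_{ii}$ for $i\in V$ and $x_{ij}=x_{ji}$ for the edges $ij$ of $G$. Let $X_G$ be the symmetric matrix with these entries and zeros elsewhere. We write $I_k(X_G)$ for its ideal of $k$-minors and set
\[
J_c(G)\coloneqq I_{n-c+1}(X_G)\qquad(1\le c\le n),
\]
the ideal of the condition ``corank at least $c$''. For the complete graph, $J_c(K_n)$ is perfect of height $\binom{c+1}2$ by Kutz \cite{Ku}, and its minimal free resolution is known in characteristic zero \cite{JPW}.

Let $\kappa=\kappa(G)$ be the least number of vertices whose removal disconnects $G$, with $\kappa(K_n)=\infty$. Suppose that $S$ is a set of $\kappa$ vertices and that $H_1,\dots,H_{\kappa+c}$ are distinct connected components of $G-S$. We then call
\[
(\det X_{H_1},\dots,\det X_{H_{\kappa+c}})\subseteq R_G
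\]
a \emph{cut prime} for $c$. It is prime of height $\kappa+c$, because the determinant of a connected graph is irreducible over every field \cite[Section~5.1]{DK}. It contains $J_c(G)$, because on its zero set $X_{G-S}$ has corank at least $\kappa+c$ and there are only $\kappa$ further rows. Our main result is the following.

\begin{thm}\label{thm:main}
Let $K$ be any field, $G$ any graph and $1\le c\le n$.
\begin{enumerate}
\item We have
\[
\min\left\{\binom{c+1}2,\ \kappa+c\right\}\le\height J_c(G)\le\binom{c+1}2 .
\]
If $c\ge3$ and $\kappa<\binom c2$, the lower bound is attained if and only if $G$ has a cut prime for $c$.
\item If $\kappa\ge\binom c2$, then $J_c(G)$ is radical and perfect of height $\binom{c+1}2$. Its minimal graded free resolution arises from that of $J_c(K_n)$ by setting the variables of the non-edges to zero.
\item If $\kappa>\binom c2$, then $R_G/J_c(G)$ is a normal Cohen--Macaulay domain.
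\item If $\kappa=\binom c2$ and $c\ge3$, the minimal primes of $J_c(G)$ are the cut primes for $c$ and exactly one further prime.
\end{enumerate}
\end{thm}

The thresholds do not depend on $n$, so the theorem applies to matrices with a bounded number of non-zero entries per row. They cannot be lowered.

\begin{ex}\label{ex:sharp}
Let $c\ge2$ and $n\ge2\kappa+c$, and let $G$ be the complete bipartite graph $K_{\kappa,n-\kappa}$. Any $\kappa+c$ diagonal variables on the larger side generate a cut prime, so the lower bound in (1) is attained. For $\kappa=\binom c2-1$ the height, and hence the Betti table, differs from the generic one. For $\kappa=\binom c2$ these variables generate a minimal prime, so $J_c(G)$ is not prime. Thus the thresholds for the resolution and for primality are optimal for all $n\ge c^2$.
\end{ex}

For disconnected graphs we use the polynomials
\[
\cB_G\coloneqq\sum_{k=1}^n\sum_{p,q}\beta_{p,q}(I_k(X_G))\,s^pt^qy^{k-1}.
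\]

\begin{thm}\label{thm:components}
Let $G_1,\dots,G_m$ be the connected components of $G$, of sizes $n_1,\dots,n_m$, and assume $\kappa(G_j)\ge\binom c2$ for all $j$. Let $\hat G$ be obtained by making each component complete.
\begin{enumerate}
\item The minimal graded free resolution of $J_c(G)$ arises from that of $J_c(\hat G)$ by setting the variables of the non-edges to zero. If $\chr K=0$ or $c\le2$, then $\sum\beta_{p,q}(J_c(G))s^pt^q$ is the coefficient of $y^{n-c}$ in
\[
\frac1{y+s}\Big(\prod_{j=1}^m\big(1+(y+s)\cB_{K_{n_j}}\big)-1\Big).
\]
\item The ideal $J_c(G)$ is radical. Its height is the minimum of $\sum_j\binom{c_j+1}2$ over all integers $0\le c_j\le n_j$ with $\sum_jc_j=c$.
\item The ring $R_G/J_c(G)$ is Cohen--Macaulay if and only if $G$ is connected, $G$ has no edges, or $c\in\{1,n\}$.
\end{enumerate}
\end{thm}

For $c=2$ the hypothesis holds for every graph. Theorem~\ref{thm:components} then gives back the Betti numbers, reducedness, height and Cohen--Macaulay criterion of \cite[Theorem~1]{DK}; we do not reprove the description by pruning given there.

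Finally we allow zeros on the diagonal. Let $\Gamma$ be a graph on $V$ in which loops are permitted. Define $R_\Gamma$, $X_\Gamma$ and $J_c(\Gamma)$ as above, with $x_{ii}$ present only if $i$ has a loop. For $A\subseteq V$ let $N(A)$ be the set of all $j$ such that $ij$ is an edge or loop for some $i\in A$, and put
\[
\sigma=\sigma(\Gamma)\coloneqq\min\{|N(A)|-|A| \ :\ \emptyset\ne A\subseteq V,\ N(A)\ne V\},
\]
with $\min\emptyset=\infty$. We regard a simple graph $G$ as having a loop at every vertex, so that $\sigma(G)=\kappa(G)$.

\begin{thm}\label{thm:diagonal}
Let $\chr K\ne2$. For every $\Gamma$ and $1\le c\le n$,
\[
\height J_c(\Gamma)\ge\min\left\{\binom{c+1}2,\ \left\lceil\frac{\sigma+c}2\right\rceil\right\}.
\]
If $\sigma\ge c^2-1$, then $J_c(\Gamma)$ is perfect and its minimal graded free resolution arises from the generic one by setting the missing variables to zero. If $\sigma\ge c^2+1$, then $J_c(\Gamma)$ is prime. The height bound is attained for all $c$ and all $\sigma\ge0$, and both thresholds are optimal for $c\ge2$.
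\end{thm}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:heights} and~\ref{sec:primes}, Theorem~\ref{thm:components} in Section~\ref{sec:resolution} and Theorem~\ref{thm:diagonal} in Section~\ref{sec:diagonal}. Corollary~\ref{cor:three} determines the height and decides the primality of $I_{n-2}(X_G)$ for every graph. For $c\ge4$ we do not obtain such a characterization; see Section~\ref{sec:outlook}.

The question in \cite[Section~5.1]{DK}, whether $I_{n-1}(X_G)$ is prime for $2$-connected $G$, is answered by Theorem~\ref{thm:main}(3). This case is not new: after a linear change of variables, $X_G$ is the configuration form of the cone over $G$, so it follows from the Main Theorem of \cite{DSW}. For $c\ge3$ we know of no earlier connectivity threshold independent of $n$. Such a threshold cannot come from the complete intersection property used in \cite{CW}. Indeed, fix $c$ and let $G$ have bounded degree. The variety of $n$-tuples in $\overline K^{\,n-c}$ that are orthogonal along the non-edges of $G$ has expected dimension $n^2/2+O(n)$, while the tuples lying in a maximal isotropic subspace already form a family of dimension $5n^2/8+O(n)$.

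Heights, Betti numbers and exactness are unaffected by field extension, and reducedness, primality and normality descend. Cut primes are defined over $K$, and so is the further prime in Theorem~\ref{thm:main}(4), which is a colon ideal. We therefore assume from now on that $K$ is algebraically closed.

\section{Kernel vectors and heights}\label{sec:heights}

Let $\Gamma$ be as above and let $E$ be its set of edges, loops included. We call $A\subseteq V$ \emph{dominating} if $N(A)=V$.

Fix a prime $\pp\subseteq R_\Gamma$ of height $h$ with residue field $F$. Let $M\in F^{n\times n}$ be the image of $X_\Gamma$ and $C\coloneqq\ker M$. We call $\dim C$ the \emph{corank} of $\pp$, so $\pp\supseteq J_c(\Gamma)$ if and only if the corank is at least $c$. We call $\pp$ \emph{special} if some non-zero vector of $C$ has non-dominating support, and \emph{ordinary} otherwise.

For $A\subseteq V$ let $F^A$ be the space of vectors supported in $A$, and put
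\[
C_A\coloneqq C\cap F^A,\qquad A^\perp\coloneqq\{w\in F^n: Mw\text{ vanishes on }A\}.
\]
As $M$ is symmetric, $A^\perp$ is the annihilator of $MF^A$. Hence $\dim A^\perp=n-|A|+\dim C_A$.

Since $K$ is perfect, $\Omega_{F/K}$ has dimension $\operatorname{trdeg}_KF=|E|-h$, and elements of $F$ with linearly independent differentials are algebraically independent. The $dx_e$ span $\Omega_{F/K}$, so the space of relations
\[
\cN\coloneqq\Big\{\lambda\in F^E:\sum_{e\in E}\lambda_e\,dx_e=0\text{ in }\Omega_{F/K}\Big\}
\]
has dimension exactly $h$. We bound $h$ from below by exhibiting relations. For $v,w\in F^n$ define $v*w\in F^E$ by
\[
(v*w)_{ij}=v(i)w(j)+v(j)w(i)\quad(i\ne j),\qquad(v*w)_{ii}=v(i)w(i).
\]

\begin{lemma}\label{lem:relation}
If $v\in C_A$ and $w\in A^\perp$, then $v*w\in\cN$.
\end{lemma}

\begin{proof}
Differentiating $Mv=0$ gives $\sum_e(v*w)_e\,dx_e=w^T(dM)v=-(Mw)^Tdv$. This is zero because $dv$ is supported in $A$.
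\end{proof}

Taking $A=V$ we obtain a linear map $\mu\colon\Sym^2C\to\cN$, $vw\mapsto v*w$. We view $\Sym^2C$ as a space of quadrics $Q=\sum_{i\le j}q_{ij}e_ie_j$ in the unit vectors $e_1,\dots,e_n$. Then $\mu(Q)=(q_{ij})_{ij\in E}$, and each partial derivative
\begin{equation}\label{eq:partial}
\partial_jQ=2q_{jj}e_j+\sum_{i\ne j}q_{ij}e_i
\end{equation}
lies in $C$. Injectivity of $\mu$ is the Strong Arnold Property of Colin de Verdi\`ere \cite{CdV}, in its well-known formulation by quadrics; compare \cite[Proposition~1]{SS}.

\begin{lemma}\label{lem:arnold}
Let $\pp$ have corank $c\ge1$.
\begin{enumerate}
\item If $\mu$ is injective, then $h\ge\binom{c+1}2$ and $(R_\Gamma/J_c(\Gamma))_\pp$ is regular.
\item If $\pp$ is ordinary, and $\Gamma$ has all loops or $\chr K\ne2$, then $\mu$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $T\subseteq V$ with $|T|=c$ such that the rows of $M$ outside $T$ form a basis of its row space. By symmetry, the principal submatrix of $X_\Gamma$ on $V\setminus T$ is invertible over $(R_\Gamma)_\pp$. Let $U$ be the $n\times c$ matrix over this ring which is the identity in the rows $T$ and for which $X_\Gamma U$ vanishes outside the rows $T$. The entries of the Schur complement $\Lambda=U^TX_\Gamma U$ generate $J_c(\Gamma)_\pp$. Modulo $\pp$, the columns $u_a$ of $U$ are a basis of $C$. Hence $d\Lambda_{ab}=u_a*u_b$ in $\Omega_{R_\Gamma/K}\otimes F=F^E$. So the $\binom{c+1}2$ elements $\Lambda_{ab}$, $a\le b$, have independent differentials and are part of a regular system of parameters.

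(2) Let $\mu(Q)=0$. By \eqref{eq:partial}, the kernel vector $\partial_jQ$ vanishes on $N(\{j\})$. Its support is therefore not dominating, so $\partial_jQ=0$ for all $j$. If $\chr K\ne2$ this gives $Q=0$. In any case it gives $q_{ij}=0$ for $i\ne j$, and if all loops are present then also $q_{ii}=0$.
\end{proof}

The next estimate is the heart of the paper.

\begin{prop}\label{prop:estimate}
Let $\Gamma=G$ have all loops and let $\pp$ have corank $c$. If $0\ne u\in C$ has support $A$, then
\[
\dim(u*A^\perp)\ge|N(A)\setminus A|+\dim C_A\qquad\text{and}\qquad h\ge|N(A)\setminus A|+c .
\]
In particular, $h\ge\kappa+c$ if $\pp$ is special.
\end{prop}

\begin{proof}
Put $d=\dim C_A$. Suppose $u*w=0$. The loops in $A$ show that $w$ vanishes on $A$, and then the edges leaving $A$ show that $w$ vanishes on $N(A)$. Thus
\[
\dim(u*A^\perp)\ge(n-|A|+d)-(n-|N(A)|)=|N(A)\setminus A|+d .
\]
The space $u*A^\perp$ lies in $\cN$, and its elements vanish on all edges and loops inside $V\setminus A$. The restriction of $C$ to $V\setminus A$ has dimension $c-d$. So there are a set $T\subseteq V\setminus A$ of size $c-d$ and vectors $v_t\in C$ with $v_t(t')=\delta_{tt'}$ for $t,t'\in T$. The relations $v_t*v_t$ restrict to the unit vectors on the loops at $T$. Hence they are independent modulo $u*A^\perp$, and $h\ge|N(A)\setminus A|+d+(c-d)$.
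\end{proof}

Lemma~\ref{lem:arnold} for ordinary primes and Proposition~\ref{prop:estimate} for special ones give the following.

\begin{cor}\label{cor:height}
Every prime of $R_G$ of corank at least $c$ has height at least $\min\{\binom{c+1}2,\kappa+c\}$.
\end{cor}

The passage from heights to resolutions is standard.

\begin{lemma}\label{lem:specialize}
We always have $\height J_c(\Gamma)\le\binom{c+1}2$. If equality holds, then $J_c(\Gamma)$ is perfect and the generic minimal graded free resolution specializes to that of $J_c(\Gamma)$.
\end{lemma}

\begin{proof}
The ring $R_\Gamma/J_c(\Gamma)$ is the quotient of the graded Cohen--Macaulay ring $R_{K_n}/J_c(K_n)$ by the missing variables. They lower the dimension by at most their number, which is the inequality. In case of equality they form a regular sequence.
\end{proof}

\section{Radicality and primality}\label{sec:primes}

We first determine when Proposition~\ref{prop:estimate} is tight. In the next two statements $\Gamma=G$ has all loops.

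\begin{prop}\label{prop:cut}
Let $\pp$ be special, of corank $c\ge3$ and height $\kappa+c$. Then $\pp$ is a cut prime for $c$. If moreover $\kappa\ge\binom c2$, then $\mu$ is injective.
\end{prop}

\begin{proof}
Choose $0\ne u\in C$ whose support $A$ is non-dominating and minimal, so that $C_A=Fu$. Put $S=N(A)\setminus A$ and $B=V\setminus N(A)\ne\emptyset$. By Proposition~\ref{prop:estimate}, $|S|=\kappa$. Thus $S$ is a separating set of minimum size, and every vertex of $S$ has a neighbor in every component of $G-S$.

Take $T$ and the $v_t$ as in the proof of Proposition~\ref{prop:estimate}; here $|T|=c-1\ge2$. By dimension, $\cN$ is spanned by $u*A^\perp$ and the $v_t*v_t$. Consequently:
\begin{equation}\label{eq:rigid}
\text{a relation vanishing on the loops at $T$ vanishes on all edges and loops inside $V\setminus A$.}
\end{equation}
Let $A_t=\supp(v_t)\setminus A$. Applying \eqref{eq:rigid} to $v_t*v_{t'}$ for $t\ne t'$, first on loops and then on edges, shows that the sets $A_t$ are pairwise disjoint and non-adjacent.

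Fix $t$ and put $D=A\cup A_t$. For $w\in D^\perp$, apply \eqref{eq:rigid} to the relation $v_t*(w-w(t)v_t)$. It shows that $w-w(t)v_t$ vanishes on $A_t$ and on $N(A_t)\setminus D$. Let $y\in N(A_t)\setminus D$. Every $w\in D^\perp$ vanishes at $y$, so $e_y=Mp$ for some $p\in F^D$. Since $y\notin D$, we have $p\in D^\perp$. Hence $p-p(t)v_t$ vanishes on $A_t$, that is, it lies in $F^A$. We conclude that
\begin{equation}\label{eq:neighbors}
e_y\in MF^A,\quad\text{and so }y\in S,\qquad\text{for all }y\in N(A_t)\setminus D .
\end{equation}
In particular, $A_t$ contains every component of $G[B]$ that it meets or is adjacent to. If $A_t$ met $S$, it would thus contain $B$. Any other $t'\in T$ would then lie in $S$ and be adjacent to $A_t$, which is impossible. So each $A_t$ is a non-empty union of components of $G[B]$. It follows that $C\subseteq F^{V\setminus S}$ and $S\subseteq N(A_t)\setminus D$. By \eqref{eq:neighbors}, $F^S\subseteq MF^{V\setminus S}$. Therefore the principal submatrix of $M$ on $V\setminus S$ has corank $\kappa+c$.

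This submatrix is block diagonal, with a block of some corank $c_H$ for each component $H$ of $G-S$, and $\sum c_H=\kappa+c$. The prime $\pp$ contains the ideals $J_{c_H}(H)$ with $c_H\ge1$, which involve disjoint sets of variables. By Corollary~\ref{cor:height}, such an ideal has height at least $c_H$, and at least $c_H+1$ if $c_H\ge2$. As $h=\kappa+c$, all $c_H$ are at most $1$. So $\pp$ contains a cut prime $(\det X_{H_1},\dots,\det X_{H_{\kappa+c}})$, and equals it by comparison of heights.

Now let $\kappa\ge\binom c2$. The field $F$ is purely transcendental, in the variables of the edges and loops meeting $S$, over the field $F_0$ generated by the other variables. Let $p_l$ span the kernel of the block of $H_l$ over $F_0$. Proposition~\ref{prop:estimate}, applied to the height one prime $(\det X_{H_l})$, shows that $p_l$ has full support on $H_l$. We have
\[
C=\Big\{\sum_l\xi_lp_l:Y\xi=0\Big\},\qquad Y_{sl}=\sum_{i\in H_l}M_{si}\,p_l(i)\quad(s\in S).
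\]
The $Y_{sl}$ are non-zero linear forms over $F_0$ in disjoint sets of variables. So $Y$ is a generic $\kappa\times(\kappa+c)$ matrix, and $\ker Y$ is a generic $c$-dimensional subspace of $F^{\kappa+c}$. The coordinates of $\mu$ at the loops determine the coordinatewise product $\Sym^2(\ker Y)\to F^{\kappa+c}$, so it suffices to see that this map is injective. That is an open condition on the subspace. It holds for any subspace parametrized by linear forms in $z_1,\dots,z_c$ that include all $z_a$ and all $z_a+z_b$ with $a<b$. Such a subspace exists since $\kappa+c\ge\binom{c+1}2$.
\end{proof}

\begin{cor}\label{cor:regular}
Let $\kappa\ge\binom c2$ and let $\pp\supseteq J_c(G)$ have height $h\le\min\{\binom{c+1}2+1,\kappa+c\}$. Then $\pp$ has corank $c$ and $(R_G/J_c(G))_\pp$ is regular.
\end{cor}

\begin{proof}
The corank is $c$ by Corollary~\ref{cor:height} applied to $c+1$. By Lemma~\ref{lem:arnold}(1) it suffices to show that $\mu$ is injective. For $c=1$ this is clear. For $c\ge3$ it follows from Lemma~\ref{lem:arnold}(2) if $\pp$ is ordinary, and from Propositions~\ref{prop:estimate} and~\ref{prop:cut} if $\pp$ is special.

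Let $c=2$. Choose a basis $u,v$ of $C$ and vertices $i,j$ with $u(i)=v(j)=1$ and $u(j)=v(i)=0$. The loops at $i$ and $j$ show that $\ker\mu\subseteq F\cdot uv$. If $u*v=0$, the supports $A$ and $A'$ of $u$ and $v$ are disjoint and non-adjacent. Then $u*A^\perp$ and $v*A'^\perp$ are supported on disjoint subsets of $E$, and each has dimension at least $\kappa+1$. This gives $h\ge2\kappa+2>\kappa+2$, a contradiction.
\end{proof}

To control the ordinary primes we use the vertex-by-vertex construction of orthogonal representations due to Lov\'asz, Saks and Schrijver \cite{LSS}, which also underlies the irreducibility results in \cite{Ka,CGT}. We allow missing loops for later use.

Put $r=n-c$ and $P_l=\{j<l:jl\notin E\}$ for $l\in V$. Let $\cO_c$ be the open subset of $V(J_c(\Gamma))$ consisting of the matrices $M$ of rank $r$ such that, for every $l$, the columns indexed by $P_l$ are independent and
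\begin{equation}\label{eq:quadric}
r-2|P_l|+\rk M_{P_l,P_l}\ge3\quad\text{if $l$ has no loop.}
\end{equation}
Since $l\notin N(P_l)$, the independence conditions hold at every ordinary prime.

\begin{lemma}\label{lem:tower}
Suppose that $\Gamma$ has all loops or $\chr K\ne2$. Then $\cO_c$ is irreducible or empty. In particular, it contains at most one minimal prime of $J_c(\Gamma)$.
\end{lemma}

\begin{proof}
Let $\cT_0$ be the irreducible variety of non-degenerate symmetric bilinear forms $b$ on $K^r$. We define varieties $\cT_l$ of tuples $(b,g_1,\dots,g_l)$ with $g_i\in K^r$ inductively. Restrict to the open subset of $\cT_{l-1}$ on which the $g_j$, $j\in P_l$, are independent and on which, if $l$ has no loop, $b$ has rank at least $3$ on their orthogonal complement. Over this subset the complements form a vector bundle. If $l$ has a loop, let $\cT_l$ be this bundle. Otherwise let $\cT_l$ be its hypersurface $b(g_l,g_l)=0$. The fibers of this hypersurface are irreducible quadrics of constant dimension, so each of its components dominates the base and there is only one. Thus $\cT_n$ is irreducible or empty.

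Taking Gram matrices maps $\cT_n$ to $V(J_c(\Gamma))$. A matrix $M\in\cO_c$ is the Gram matrix of the images $g_i$ of the unit vectors in $K^n/\ker M\cong K^r$. A subspace and its orthogonal complement have the same radical, so the left side of \eqref{eq:quadric} is the rank of the form on $\langle g_j:j\in P_l\rangle^\perp$. Hence $\cO_c$ is an open subset of the image of $\cT_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The inequalities are Corollary~\ref{cor:height} and Lemma~\ref{lem:specialize}. Let $c\ge3$ and $\kappa<\binom c2$. A prime over $J_c(G)$ of height $\kappa+c<\binom{c+1}2$ is special by Lemma~\ref{lem:arnold} and has corank $c$ by Proposition~\ref{prop:estimate}. So it is a cut prime by Proposition~\ref{prop:cut}. The converse is clear.

(2) Here $\kappa+c\ge\binom{c+1}2$, so Lemma~\ref{lem:specialize} gives everything except radicality. The Cohen--Macaulay ring $R_G/J_c(G)$ is generically reduced by Corollary~\ref{cor:regular}, hence reduced.

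(3) Now Corollary~\ref{cor:regular} shows that the ring is regular in codimension one. It is normal by Serre's criterion, and a domain because it is graded with $K$ in degree zero.

(4) All minimal primes have height $\kappa+c$ and corank $c$, and every cut prime is one of them. The special ones are cut primes by Proposition~\ref{prop:cut}. At most one is ordinary by Lemma~\ref{lem:tower}. A diagonal matrix of corank exactly $c$ lies in $V(J_c(G))$ but not in the zero set of any cut prime, since $\kappa\ge1$. So a further minimal prime exists.
\end{proof}

For $c=3$ this gives a complete answer.

\begin{cor}\label{cor:three}
Let $n\ge4$. Put $\varepsilon=0$ if the removal of some $\kappa$ vertices leaves at least $\kappa+3$ components, and $\varepsilon=1$ otherwise. Then
\[
\height I_{n-2}(X_G)=\min\{6,\ \kappa+3+\varepsilon\}.
\]
Moreover, $I_{n-2}(X_G)$ is prime if and only if $G$ is $3$-connected and the removal of any three vertices leaves at most five components.
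\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}(1), the height formula only requires the upper bound $\kappa+4$ for $\kappa\le1$. Near a diagonal matrix whose zero diagonal entries form a set $T$ of size three, the ideal is generated by the six entries of the Schur complement $\Lambda$ on $T$. If $\kappa=1$, let $T$ consist of a cut vertex and two vertices $a,b$ that it separates; then $\Lambda_{ab}=0$. If $\kappa=0$, choose $T=\{a,a',b\}$ with $a,a'$ outside the component of $b$; then $\Lambda_{ab}=\Lambda_{a'b}=0$. Krull's height theorem gives the bound.

If $\kappa\le2$, some induced subgraph on $n-2$ vertices is disconnected. As observed in \cite[Section~5.1]{DK}, its principal minor is a product of factors of smaller degree, so the ideal is not prime. For $\kappa\ge3$ apply Theorem~\ref{thm:main}(2)--(4).
\end{proof}

\section{Minimal free resolutions for disconnected graphs}\label{sec:resolution}

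The method of this section is the one used for symbolic powers of sums of ideals by H\`a, Nguyen, Trung and Trung \cite{HNTT}. The derivative criterion in the second lemma is taken from \cite{AM}.

Let $G$ be the disjoint union of graphs $G'$ and $G''$ on $n'$ and $n''$ vertices. Write $I'_a=I_a(X_{G'})$ and $I''_b=I_b(X_{G''})$. These are the unit ideal for index $0$, and zero when the index exceeds the size of the matrix. We also set $J_0=0$. Tensor products without subscript are over $K$.

\begin{lemma}\label{lem:sequence}
Let $k=n-c+1$. There is an exact sequence of graded $R_G$-modules
\begin{equation}\label{eq:sequence}
0\to\bigoplus_{\substack{a+b=k+1\\a,b\ge1}}I'_a\otimes I''_b\to\bigoplus_{\substack{a+b=k\\a,b\ge0}}I'_a\otimes I''_b\to I_k(X_G)\to0,
\end{equation}
whose first map sends $f\in I'_a\otimes I''_b$ to $(f,-f)\in(I'_{a-1}\otimes I''_b)\oplus(I'_a\otimes I''_{b-1})$. Moreover,
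\[
J_c(G)=\bigcap\big(J_{c'}(G')R_G+J_{c''}(G'')R_G\big),
\]
where the intersection is over $c'+c''=c$ with $0\le c'\le n'$ and $0\le c''\le n''$.
\end{lemma}

\begin{proof}
As $X_G$ is block diagonal, $I_k(X_G)=\sum_{a+b=k}I'_a\otimes I''_b$. Choose $K$-bases of $R_{G'}$ and $R_{G''}$ adapted to the decreasing filtrations $I'_\bullet$ and $I''_\bullet$. Both claims can be checked on one basis element $f\otimes g$ at a time. Let $\alpha$ and $\beta$ be maximal with $f\in I'_\alpha$ and $g\in I''_\beta$. If $\alpha+\beta<k$, then $f\otimes g$ occurs nowhere in \eqref{eq:sequence}. Otherwise it contributes the augmented chain complex of a path, which is exact. Similarly, $f\otimes g$ fails to lie in the intersection if and only if $\alpha\le n'-c'$ and $\beta\le n''-c''$ for some admissible $(c',c'')$. This is equivalent to $\alpha+\beta<k$.
\end{proof}

\begin{lemma}\label{lem:tor}
If $\chr K=0$ or $a=n$, the inclusion $I_a(X_G)\subseteq I_{a-1}(X_G)$, $a\ge1$, induces the zero map on $\Tor^{R_G}_\bullet(-,K)$.
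\end{lemma}

\begin{proof}
For $a=n$ the first ideal is principal and the claim holds for degree reasons. Let $\chr K=0$. Identify the Koszul complex of $R_G$ with the polynomial differential forms, its differential $\iota$ being contraction with the Euler vector field. Then $\iota d+d\iota$ is multiplication by the total degree. A homogeneous cycle $z\ne0$ with coefficients in $I_a(X_G)$ has total degree $q>0$, so $z=\iota(dz)/q$. The partial derivatives of an $a$-minor lie in $I_{a-1}(X_G)$, and hence so do the coefficients of $dz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
(1) We use induction on $m$, the case $m=1$ being Theorem~\ref{thm:main}(2). A non-zero summand of \eqref{eq:sequence} has $a\ge n'-c+1$ and $b\ge n''-c+1$, so the induction hypothesis applies to its factors. Thus the first two terms of \eqref{eq:sequence} for $\hat G$ have no higher Tor with $R_G$ over $R_{\hat G}$, and they specialize to the corresponding terms for $G$. The first map stays injective under specialization, by Lemma~\ref{lem:sequence} for $G$. Hence $J_c(\hat G)$ has no higher Tor with $R_G$, and $J_c(\hat G)\otimes_{R_{\hat G}}R_G=J_c(G)$. This proves the claim on resolutions.

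If $\chr K=0$, then by Lemma~\ref{lem:tor} and the K\"unneth formula the first map of \eqref{eq:sequence} is zero on $\Tor_\bullet(-,K)$. The long exact sequences give $\cB_G=\cB_{G'}+\cB_{G''}+(y+s)\cB_{G'}\cB_{G''}$, that is,
\[
1+(y+s)\cB_G=\big(1+(y+s)\cB_{G'}\big)\big(1+(y+s)\cB_{G''}\big).
\]
For $k\ge n-1$ only the inclusions of the two determinantal principal ideals occur. So the two highest coefficients in $y$ satisfy this identity in every characteristic. Applying it repeatedly to $\hat G$ yields the formula.

(2) By Lemma~\ref{lem:sequence}, $J_c(G)$ is the intersection of the ideals $\sum_jJ_{c_j}(G_j)R_G$ over all tuples $\mathbf c=(c_j)$ as in the statement. By Theorem~\ref{thm:main}(2) and since $K=\overline K$, each of them is radical and defines a variety $Y_{\mathbf c}$ of pure codimension $\sum_j\binom{c_j+1}2$.

(3) In the listed cases, $J_c(G)$ is covered by Theorem~\ref{thm:main}(2), is the Stanley--Reisner ideal of a skeleton of a simplex, is principal, or is generated by variables. So the quotient is Cohen--Macaulay.

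Otherwise $m\ge2$ and $2\le c\le n-1$, and we may assume $n_1\ge2$. Put $e=\min\{c,n_1\}\ge2$. Let $Y$ be the union of the $Y_{\mathbf c}$ with $c_1=e$, and $Y'$ the union of those with $c_1<e$. Both kinds of tuples exist. The intersection $Y_{\mathbf c}\cap Y_{\mathbf c'}$ is the product variety given by the coordinatewise maximum of $\mathbf c$ and $\mathbf c'$. Hence $Y$ and $Y'$ have no common component, and $\dim(Y\cap Y')\le\dim Y'-e$. So $V(J_c(G))=Y\cup Y'$ is not connected in codimension one, and the ring is not Cohen--Macaulay by Hartshorne's theorem \cite{Ha}.
\end{proof}

For $c=2$, J\'ozefiak's resolution \cite{Jo} of the generic submaximal minors and Theorem~\ref{thm:components}(1) give
\[
\beta_{0,n-1}=\sum_j\binom{n_j+1}2,\qquad\beta_{1,n}=\sum_jn_j^2-1,\qquad\beta_{2,n+1}=\sum_j\binom{n_j}2
\]
for the ideal $I_{n-1}(X_G)$, in agreement with \cite[Theorem~1]{DK}.

\section{Zeros on the diagonal}\label{sec:diagonal}

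In this section $\chr K\ne2$ and $\Gamma$ is arbitrary. The restriction on $K$ is necessary: in characteristic $2$, a symmetric matrix of odd size with zero diagonal is singular. We keep the notation of Section~\ref{sec:heights}.

\begin{lemma}\label{lem:hall}
Suppose that the variables occurring in the submatrix $M_{U,A}$, with rows $U$ and columns $A$, are algebraically independent in $F$. Then
\[
\dim\ker M_{U,A}=\max_{A'\subseteq A}\big(|A'|-|N(A')\cap U|\big).
\]
\end{lemma}

\begin{proof}
By the deficiency form of Hall's theorem, it suffices to show that a square submatrix with a transversal of non-zero entries is non-singular. A transversal is a bijection $\pi$ from its rows to its columns, and the arcs $i\to\pi(i)$ form disjoint paths and cycles. Another transversal gives the same monomial exactly when it arises by reversing some cycles, which does not change the sign. So this monomial occurs in the determinant with coefficient $\pm2^j\ne0$ for some $j$.
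\end{proof}

\begin{prop}\label{prop:general}
If $\pp$ is special of corank $c$, then $2h\ge\sigma+c$.
\end{prop}

\begin{proof}
Choose $0\ne u\in C$ whose support $A$ is maximal among the non-dominating supports, and put $d=\dim C_A$. Let $E_1$, $E_2$ and $E_3$ consist of the edges and loops with all ends, exactly one of two ends, and no end in $A$, respectively. Select a basis of $\Omega_{F/K}$ greedily from the $dx_e$, running through $E_1$, then $E_2$, then $E_3$. Let $E_i'\subseteq E_i$ be the set of elements that are not selected and $h_i=|E_i'|$, so that $h=h_1+h_2+h_3$. The selected variables are algebraically independent. Moreover, a relation that vanishes on $E_2'\cup E_3'$ vanishes on $E_2\cup E_3$.

Let $W$ consist of the ends of the elements of $E_1'$ and the ends outside $A$ of the elements of $E_2'$. Only selected variables occur in $M_{V\setminus W,A}$, and the kernel of this matrix contains $C_A$. Lemma~\ref{lem:hall} gives $A'\subseteq A$ with $|A'|-|N(A')\setminus W|\ge d\ge1$. This set is non-empty and not dominating, so $|N(A')|\ge|A'|+\sigma$. Hence
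\begin{equation}\label{eq:first}
2h_1+h_2\ge|W|\ge\sigma+d .
\end{equation}

Let $W'$ consist of the ends outside $A$ of the elements of $E_2'\cup E_3'$. We claim that
\begin{equation}\label{eq:second}
h_2+2h_3\ge|W'|\ge c-d .
\end{equation}
Otherwise some $v\in C\setminus C_A$ vanishes on $W'$. The relations $u*v$ and $v*v$ then vanish on $E_2'\cup E_3'$, hence on $E_2\cup E_3$. Let $B=\supp(v)\setminus A\ne\emptyset$. The vanishing of $u*v$ on $E_2$ shows that no edge joins $A$ and $B$. The vanishing of $v*v$ on $E_3$ shows that $B$ contains no edge or loop. So $A\cup B$ is not dominating. But it is the support of a general combination of $u$ and $v$, contradicting the maximality of $A$.

Adding \eqref{eq:first} and \eqref{eq:second} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
The height bound follows from Lemma~\ref{lem:arnold} and Proposition~\ref{prop:general}. It equals $\binom{c+1}2$ if $\sigma\ge c^2-1$, and then Lemma~\ref{lem:specialize} applies.

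Let $\sigma\ge c^2+1$ and let $\pp$ be a minimal prime of $J_c(\Gamma)$. Since $2h=c^2+c<\sigma+c$, it is ordinary. By Lemma~\ref{lem:arnold}, it has corank $c$, the map $\mu$ is bijective, and the quotient is regular at $\pp$. So $J_c(\Gamma)$ is radical. By Lemma~\ref{lem:tower}, primality follows once we verify \eqref{eq:quadric} at $\pp$.

Let $l$ have no loop and put $P=P_l$. We first show that the variables in $M_{P,P}$ are algebraically independent. Let $\mu(Q)$ be a relation supported on edges and loops inside $P$. For $j\notin P$, the kernel vector $\partial_jQ$ vanishes on $N(\{j\})$, so it is zero. Thus $Q$ involves only the $e_i$ with $i\in P$. Then all $\partial_jQ$ are supported in the non-dominating set $P$, so they vanish and $Q=0$.

By Lemma~\ref{lem:hall}, the corank $\nu$ of $M_{P,P}$ equals $|P'|-|N(P')\cap P|$ for some $P'\subseteq P$. The set $A=P'\cup\{l\}$ satisfies
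\[
N(A)\subseteq(N(P')\cap P)\cup\big(V\setminus(P\cup\{l\})\big).
\]
In particular $l\notin N(A)$, and so $|P'|+1+\sigma\le|P'|-\nu+n-|P|-1$. The left side of \eqref{eq:quadric} is therefore
\[
n-c-|P|-\nu\ge\sigma+2-c\ge3 .
\]

For optimality, let $k\ge0$ and $b=\lceil(k+c)/2\rceil$. Let $\Gamma$ consist of $b$ disjoint edges without loops, together with $k$ further vertices that have loops and are adjacent to all vertices. Then $\sigma=k$. Setting the variables of the $b$ edges to zero produces corank at least $2b-k\ge c$, so the height bound is attained. For $k=c^2-2$ the height is $\binom{c+1}2-1$, so the generic resolution does not specialize. For $k=c^2$ these $b$ variables generate a minimal prime, while $J_c(\Gamma)$ is generated in degree $2c^2+1$. So it is not prime.
\end{proof}

\section{Outlook}\label{sec:outlook}

\subsection{Below the threshold}
For $c\ge4$ and $c\le\kappa<\binom c2$ we do not know which graphs give a prime ideal. Cut primes are not the only obstruction in this range. Conca's example in \cite[Section~5.1]{DK} has $n=8$ and $c=\kappa=4$; it is not prime, and it is too small to have a cut prime. A formula for the height valid for all $G$ and $c$ would also have to compute the clique number of $G$, which equals $\dim R_G/I_2(X_G)$.

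\subsection{Small matrices}
A cut prime requires $n\ge2\kappa+c$. So for $c\ge3$ and $n<c^2$, Theorem~\ref{thm:main}(4) shows that $\kappa\ge\binom c2$ already forces primality. The optimal threshold in this range remains open.

\begin{question}
For $c\ge4$ and $n<c^2$, what is the least $k$ such that $J_c(G)$ is prime for every $k$-connected graph $G$ on $n$ vertices?
\end{question}

\end{document}
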